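# A short proof that AC⁰ circuits extract almost all the entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Li proved that constant-depth circuits with a short seed can extract almost all the entropy from any source of min-entropy $n/\mathrm{polylog}\,n$. We give a short proof, with somewhat better parameters. We analyse one sparse linear extractor and use it twice: one instance reads the source and produces the seed for the other. A one-paragraph hybrid argument shows that this apparent circularity is harmless. The only result we import is the hitting property of expander walks.

## 1. Introduction

Logarithms are to base 2, and bit strings are vectors over $\mathbb F_2$. We write $\approx_\epsilon$ for statistical distance at most $\epsilon$, and $U_m$ for a uniform $m$-bit string independent of everything else. A *$k$-source* is a random $X\in\{0,1\}^n$ that takes no value with probability above $2^{-k}$.

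A map $E:\{0,1\}^n\times\{0,1\}^d\to\{0,1\}^m$ is a *strong $(k,\epsilon)$-extractor* if $(S,E(X,S))\approx_\epsilon(S,U_m)$ for every $k$-source $X$ and an independent uniform seed $S$. It has *locality* $\ell$ if, for each fixed seed, each output bit depends on at most $\ell$ source bits. Circuits have unbounded fan-in AND and OR gates, with negations at the inputs. They are *explicit* if they can be constructed in time $\mathrm{poly}(n)$, which implies polynomial size.

### Known results

Fix integers $a\ge1$ and $c\ge0$ and a constant $\gamma\in(0,1)$. The range of interest is

$$k=\delta n=\Omega(n/\log^c n),\qquad \log(1/\epsilon)=O(\log^a n).\tag{1}$$

Strong extraction in AC⁰ requires bounds of this form on both the entropy [GVW] and the error [CL]. Goldreich, Viola and Wigderson [GVW] conjectured that, even in this range, the output cannot exceed the seed length by more than a polylogarithmic factor. Cheng and Li refuted this. Their main result gives the following explicit strong extractors.

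* **[CL, Theorem 1.3].** For $\epsilon=1/\mathrm{poly}(n)$: seed length $O(\log n)$, output length $k^{\Omega(1)}$, depth $c+10$ and locality $O(\log^{c+5}n)$.
* **[CL, Theorem 1.4].** Output length $(1-\gamma)k$, depth $O(a+c+1)$, and seed length
$$O\!\left(\frac1\delta\Big(\log n+\frac{\log(n/\epsilon)\log(1/\epsilon)}{\log n}\Big)\right).$$

Their proof has four stages:

1. A basic extractor is derived from the Impagliazzo–Wigderson generator, using hard-core sets, a derandomized direct product theorem and the Goldreich–Levin theorem.
2. Its error is reduced, using somewhere-high-entropy sources and a second extractor.
3. Its output is stretched, using an entropy sampling lemma and a chain of block-source extractions.
4. The result is repeated $O(1/\delta)$ times.

Cheng and Wu [CW24] later obtained the optimal seed length $O(\log(n/\epsilon))$ with output length $(1-\gamma)k$. They use new error reduction and output stretching procedures, built from low-depth mergers, condensers and somewhere extractors.

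Two more direct constructions do not reach Cheng and Li's seed length. The extractor of Papakonstantinou, Woodruff and Yang [PWY] uses a seed of length $O(\delta^{-O(1)}\log n\log(n/\epsilon))$. The local version of Trevisan's extractor in [DPVR] also uses a polylogarithmic seed when $\delta$ is constant.

### The theorem

**Theorem.** *Assume (1), and let $n$ be large. There are strong $(k,\epsilon)$-extractors, computed by explicit circuits, with:*

1. *seed length $O(\log(n/\epsilon))$, output length $\lfloor\sqrt n\rfloor$, depth $a+c+3$ and locality $O(\log^{a+c+1}n)$;*
2. *seed length $O(\delta^{-1}\log(n/\epsilon))$, output length $\lceil(1-\gamma)k\rceil$ and depth $2a+4c+6$.*

Part 1 with $a=1$ contains [CL, Theorem 1.3], with depth $c+4$ and locality $O(\log^{c+2}n)$. Part 2 contains [CL, Theorem 1.4], with a seed that is linear rather than quadratic in $\log(1/\epsilon)$. Its seed length matches [CW24] for constant $\delta$, and is longer by a factor $1/\delta$ in general.

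### What is new

Two observations replace the four stages.

* **The source can supply its own seed (Lemma 1).** Suppose an extractor is a sum of terms, each of which reads one short block of the source and has its own seed. Then those seeds may be extracted from the whole of the same source. The proof never has to locate the entropy, so it needs no entropy sampling, block sources, mergers or repeated extraction.
* **Summing independent copies of Trevisan's extractor multiplies their biases but only adds their advice (Proposition 5).** Small error therefore comes out of the basic analysis. The same analysis gives the sum form that Lemma 1 needs.

The remaining ingredients are classical, and we prove them in Section 3. They fit into Trevisan's framework [NW, Tre], which we use in its formulation through one-bit extractors [DPVR].

Both observations have relatives. Lemma 1 was suggested by the Nisan–Zuckerman generator [NZ], which keeps extracting from one source as long as little is remembered about it. Gabizon, Raz and Shaltiel [GRS] reuse extracted bits as a seed for bit-fixing sources. Raz, Reingold and Vadhan [RRV] shorten Trevisan's advice by using multilinear polynomials, where we use sums. Their device also appears in the recent polynomial-time quantum-proof extractors of [CW26].

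## 2. The source can supply its own seed

The entropy bound $k$ is fixed from now on. Say that $E$ *has error $\epsilon$ under $\lambda$ bits of leakage* if

$$(S,\ f(X),\ E(X,S))\ \approx_\epsilon\ (S,\ f(X),\ U_m)$$

for every $k$-source $X$ and every function $f$ with at most $2^\lambda$ values. The case $\lambda=0$ is the definition of a strong extractor.

Given a partition of $[n]$ into $B$ blocks, let $x^{(j)}$ denote $x$ with all coordinates outside block $j$ set to zero.

**Lemma 1.** *Let each block have size at most $\Delta$. Suppose that*

$$T(x;y_1,\dots,y_B)=\sum_{j=1}^B\phi(x^{(j)},y_j)\in\mathbb F_2^m,\qquad y_j\in\{0,1\}^D,$$

*is a strong $(k,\epsilon_1)$-extractor. Suppose that $G$ outputs $D$ bits and has error $\epsilon_2$ under $\Delta+m$ bits of leakage. Then*

$$\mathrm{Ext}(x;s_1,\dots,s_B)=T\big(x;\,G(x,s_1),\dots,G(x,s_B)\big)$$

*is a strong $(k,\epsilon_1+B\epsilon_2)$-extractor.*

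*Proof.* Let $X$ be a $k$-source. Let $S=(S_1,\dots,S_B)$ and $Y=(Y_1,\dots,Y_B)$ be uniform, with $X,S,Y$ independent. For $0\le j\le B$ put

$$H_j=\sum_{h\le j}\phi(X^{(h)},Y_h)+\sum_{h>j}\phi\big(X^{(h)},G(X,S_h)\big).$$

The sums $H_{j-1}$ and $H_j$ differ only in term $j$. Fix $S_h$ and $Y_h$ for all $h\ne j$, which does not change the distribution of $(X,S_j,Y_j)$. The sum of the other $B-1$ terms is now an $m$-bit function $R(X)$ of $X$ alone. The function $f(X)=(X^{(j)},R(X))$ has at most $2^{\Delta+m}$ values, so

$$\big(S_j,\,X^{(j)},\,R(X),\,G(X,S_j)\big)\ \approx_{\epsilon_2}\ \big(S_j,\,X^{(j)},\,R(X),\,Y_j\big).$$

One and the same map sends these two tuples to $(S,H_{j-1})$ and $(S,H_j)$. Averaging over the fixed values gives $(S,H_{j-1})\approx_{\epsilon_2}(S,H_j)$.

Finally, $H_0=\mathrm{Ext}(X;S)$, while $H_B=T(X;Y)$ is independent of $S$ and $\epsilon_1$-close to uniform. ∎

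## 3. Three classical lemmas

We use one textbook fact. It follows by walking on an explicit constant-degree expander [AKS, GG]; see [HLW, §3].

**Fact.** *Let $b$ be even and $0<\theta\le1/2$. From $b+O(\log(1/\theta))$ random bits one can compute, in polynomial time, $O(\log(1/\theta))$ points of $\{0,1\}^b$ with the following property. For every set of density at least $1/2$, the probability that all the points miss the set is at most $\theta$.*

For a map $v:\{0,1\}^r\to\mathbb F_2^n$, write $\mathrm{bias}_v(z)=\mathbb E_s(-1)^{\langle v(s),z\rangle}$, where $s$ is uniform. The first lemma is a sparse form of the small-bias constructions of [NN, AGHP].

**Lemma 2.** *Let $2\le w\le n$ and $0<\theta\le1/2$. There is a polynomial-time map $v:\{0,1\}^r\to\mathbb F_2^n$ with $r=O(\log(n/\theta))$ such that:*

* *every $v(s)$ has Hamming weight at most $L=O((n/w)\log(1/\theta))$;*
* *$|\mathrm{bias}_v(z)|\le\theta$ for every $z$ of weight at least $w$.*

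*Proof.* Regard $[n]$ as a subset of a field $F$ of characteristic 2 with $n\le|F|<2n$. Let $e_p$ be the $p$-th unit vector for $p\in[n]$, and put $e_p=0$ and $z_p=0$ for the other $p\in F$. Fix a set $K\subseteq F$ of size $\lceil2|F|/w\rceil$.

Let $z$ have weight at least $w$. For a uniform pair $(\alpha,\beta)\in F^2$, the points $\alpha+u\beta$ with $u\in K$ are uniform and pairwise independent. The number of them in the support of $z$ has mean $\mu\ge2$ and variance at most $\mu$. By Chebyshev's inequality, it is zero with probability at most $1/2$.

Use the Fact to choose $O(\log(1/\theta))$ pairs $(\alpha,\beta)$, and list all their points as $p_1,\dots,p_L$. Except with probability $\theta/2$, some $z_{p_l}$ equals 1, and then the polynomial $P(\xi)=\sum_{l=1}^Lz_{p_l}\xi^l$ is nonzero.

Let $F'$ be the smallest field of characteristic 2 with at least $2L/\theta$ elements, and write its elements as vectors in a fixed basis over $\mathbb F_2$. Choose $\xi,\zeta\in F'$ uniformly and output

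$$v=\sum_{l=1}^L\langle\xi^l,\zeta\rangle\,e_{p_l}.$$

Then $\langle v,z\rangle=\langle P(\xi),\zeta\rangle$. Averaging over $\zeta$ gives

$$\mathrm{bias}_v(z)=\Pr[P(\xi)=0]\le\theta/2+L/|F'|\le\theta.$$

We used $2\log|F|+O(\log(1/\theta))+2\log|F'|=O(\log(n/\theta))$ random bits. ∎

The second lemma is the usual second-moment argument for extracting one bit.

**Lemma 3.** *Suppose that $|\mathrm{bias}_V(z)|\le\eta^2$ for all but at most $2^\Delta$ vectors $z$. If $\lambda\le k-\Delta-2\log(1/\eta)$, then the one-bit map $(x,s)\mapsto\langle V(s),x\rangle$ has error $\eta$ under $\lambda$ bits of leakage.*

*Proof.* For each value $u$ with $p_u=\Pr[f(X)=u]>0$, let $X_u$ and $X'_u$ be independent copies of $X$ conditioned on $f(X)=u$. Put $\mu_u(s)=\mathbb E(-1)^{\langle V(s),X_u\rangle}$. The distance to be bounded equals $\frac12\sum_up_u\,\mathbb E_s|\mu_u(s)|$.

No value of $X_u+X'_u$ has probability above $2^{-k}/p_u$, so

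$$\mathbb E_s\,\mu_u(s)^2=\mathbb E\,\mathrm{bias}_V(X_u+X'_u)\le\eta^2+2^{\Delta-k}/p_u.$$

There are at most $2^\lambda$ values $u$. By Cauchy–Schwarz, the distance is at most $\frac12\sqrt{\eta^2+2^{\lambda+\Delta-k}}\le\eta$. ∎

The third lemma is the weak design of [RRV].

**Lemma 4.** *In time $\mathrm{poly}(m,r,q)$ one can find words $\sigma_1,\dots,\sigma_m\in[q]^r$ such that, for every $i$,*

$$\sum_{h<i}\big(2^{A(h,i)}-1\big)\le m\,(e^{r/q}-1),$$

*where $A(h,i)$ is the number of positions in which $\sigma_h$ and $\sigma_i$ agree.*

*Proof.* To construct $\sigma_i$, give each earlier word weight 1 and go through the $r$ positions. At each position, choose the letter for which the earlier words with that letter there have the least total weight. Then double the weights of those words.

Each step multiplies the total weight by at most $1+1/q$. At the end $\sigma_h$ has weight $2^{A(h,i)}$, so $\sum_{h<i}2^{A(h,i)}\le(i-1)e^{r/q}$. Subtract $i-1$ from both sides. ∎

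## 4. One linear extractor

The parameters are a partition of $[n]$ into $B$ blocks of any sizes, positive integers $\Delta\le n$, $m$, $q$, $t$, and a number $0<\theta\le1/2$. Put

$$w=\frac{\Delta}{B\log(n+1)},$$

and assume $w\ge2$. Take $v,r,L$ from Lemma 2 and $\sigma_1,\dots,\sigma_m$ from Lemma 4.

For an $r\times q$ array of bits $M$, let $M[i]\in\{0,1\}^r$ be the string whose $\rho$-th bit is the entry of $M$ in row $\rho$ and column $\sigma_i(\rho)$. The seed is $y=(y_1,\dots,y_B)$, where each $y_j$ consists of $t$ such arrays $y_{j1},\dots,y_{jt}$. The $i$-th output bit is

$$E(x;y)_i=\sum_{j=1}^B\sum_{\tau=1}^t\big\langle v(y_{j\tau}[i]),\ x^{(j)}\big\rangle,\qquad i=1,\dots,m.\tag{2}$$

This has the sum form required by Lemma 1, with $D=trq$ seed bits per block. Its locality is at most $BtL$.

**Proposition 5.** *Let $0<\eta<1$. Suppose that $m\le k-2\Delta$, that $\theta^t\le\eta^2$, and that*

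$$Btm\,(e^{r/q}-1)+2\log(1/\eta)\le\Delta.\tag{3}$$

*Then $E$ has error $m\eta$ under $k-m-2\Delta$ bits of leakage.*

*Proof.* Let $X$ be a $k$-source, $Y$ a uniform seed, $f$ the leakage function, and $Z=E(X;Y)$. We show that for each $i$,

$$(Y,f(X),Z_{<i},Z_i)\ \approx_\eta\ (Y,f(X),Z_{<i},U_1).\tag{4}$$

This suffices, because we can then replace $Z_m,Z_{m-1},\dots,Z_1$ by uniform bits one at a time.

Fix $i$ and put $S_{j\tau}=Y_{j\tau}[i]$. Fix all seed bits outside $S=(S_{j\tau})_{j,\tau}$. The string $S$ remains uniform and independent of $X$.

*The biases multiply.* We have $Z_i=\langle V(S),X\rangle$, where $V(s)=\sum_{j,\tau}v(s_{j\tau})^{(j)}$. Since the $S_{j\tau}$ are independent,

$$\mathrm{bias}_V(z)=\prod_{j=1}^B\mathrm{bias}_v(z^{(j)})^t.$$

If $z$ has weight at least $Bw$, then some $z^{(j)}$ has weight at least $w$, and so $|\mathrm{bias}_V(z)|\le\theta^t\le\eta^2$. At most $(n+1)^{Bw}=2^\Delta$ vectors have smaller weight. Thus $V$ satisfies the hypothesis of Lemma 3.

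*The advice adds.* Let $h<i$. By (2), $Z_h=\sum_{j,\tau}g_{hj\tau}(X,S)$, where each summand depends on $S$ only through $A(h,i)$ bits in fixed positions. Write

$$Z_h=\sum_{j,\tau}g_{hj\tau}(X,0)+\sum_{j,\tau}\big(g_{hj\tau}(X,S)-g_{hj\tau}(X,0)\big).$$

For each $h<i$, let the string $\mathrm{adv}(X)$ record:

* the first sum, which is a single bit;
* for each $j$ and $\tau$, the value of the bracketed difference at each of the $2^{A(h,i)}-1$ nonzero settings of its relevant bits.

Then $\mathrm{adv}(X)$ is a function of $X$ alone, and together with $S$ it determines $Z_{<i}$. By Lemma 4, its length is at most $m+Btm(e^{r/q}-1)$.

By (3), the pair $(f(X),\mathrm{adv}(X))$ amounts to at most $k-\Delta-2\log(1/\eta)$ bits of leakage. Lemma 3 therefore gives

$$(S,f(X),\mathrm{adv}(X),Z_i)\ \approx_\eta\ (S,f(X),\mathrm{adv}(X),U_1).$$

Computing $Z_{<i}$ on both sides and averaging over the fixed seed bits gives (4). ∎

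## 5. Proof of the theorem

**Parameters.** Put

$$\Delta=\lfloor\gamma k/4\rfloor,\qquad\eta=\epsilon/n^2,\qquad\theta=1/n,\qquad t=\Big\lceil\frac{2\log(1/\eta)}{\log n}\Big\rceil.$$

Then $\theta^t\le\eta^2$ and $t=O(\log(n/\epsilon)/\log n)$. We use two instances of (2).

| Instance | Blocks | Output length | $q$ |
|---|---|---|---|
| $G$ | a single block | $\lfloor\sqrt n\rfloor$ | $\lceil4r/\ln n\rceil$ |
| $T$ | $\lceil n/\Delta\rceil$ blocks of size at most $\Delta$ | $\lceil(1-\gamma)k\rceil$ | $\lceil n^{1/4}\rceil$ |

In both instances $r=O(\log n)$, the numbers $B$ and $t$ are at most polylogarithmic, $w\ge2$, and the output length is at most $k-2\Delta$.

For $G$ we have $m(e^{r/q}-1)\le\sqrt n\cdot n^{1/4}$. For $T$, the inequality $e^u-1\le2u$ on $[0,1]$ gives $m(e^{r/q}-1)\le2rn^{3/4}$. In both cases the left side of (3) is at most $n^{3/4}\,\mathrm{polylog}\,n$, which is less than $\Delta$. So Proposition 5 applies to both.

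**Extraction.** The instance $G$ has error $\sqrt n\,\eta\le\epsilon$ under $k-\sqrt n-2\Delta$ bits of leakage. Its value of $q$ is $O(1)$, so its seed length is $trq=O(\log(n/\epsilon))$. This is the extractor of part 1.

The instance $T$ is a strong $(k,n\eta)$-extractor. It needs $D\le n^{1/4}\,\mathrm{polylog}\,n\le\lfloor\sqrt n\rfloor$ seed bits per block, so we may truncate the output of $G$ to $D$ bits. The output length $m$ of $T$ satisfies

$$\Delta+m\le k-3\Delta+1\le k-\sqrt n-2\Delta,$$

so $G$ tolerates the leakage that Lemma 1 requires. That lemma gives a strong extractor $\mathrm{Ext}$ with error at most $(n+B\sqrt n)\eta\le\epsilon$. Its seed consists of $B=O(1/\delta)$ seeds for $G$. This is the extractor of part 2.

**Locality.** Each output bit of (2) is the parity of at most

$$BtL=O\big(B^2(n/\Delta)\log n\,\log(n/\epsilon)\big)$$

source bits. This is $O(\log^bn)$, where $b=a+c+1$ for $G$ and $b=a+3c+1$ for $T$.

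**Circuits.** Index the terms of this parity by triples $(j,\tau,l)$ with $l\le L$. Term $(j,\tau,l)$ is the entry of $x^{(j)}$ at the $l$-th nonzero position of $v(y_{j\tau}[i])$, or 0 if there is no such position. A decision tree computes it by reading $r=O(\log n)$ seed bits and then at most one source bit. Hence the term and its negation have polynomial-size DNFs. We can write these down in polynomial time by tabulating $v$.

A parity of $O(\log^bn)$ terms is a tree of $b$ levels of parities of fan-in $O(\log n)$. Each small parity, and its negation, has both a CNF and a DNF of polynomial size. Above the DNFs for the terms, use CNFs and DNFs on alternate levels, and merge adjacent layers of gates of the same type. Each level then adds 1 to the depth. This gives explicit circuits of depth $b+2$ for all output bits and their negations.

So $G$ has depth $a+c+3$ and $T$ has depth $a+3c+3$. The circuit for $\mathrm{Ext}$ places $T$ on top of $B$ parallel copies of $G$, and has depth $2a+4c+6$. ∎

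## 6. A by-product: the local extractors

Cheng and Li also prove two theorems on extractors with small locality and no depth requirement. Both follow from Proposition 5 by changing parameters. As before, $n$ is large and $\Delta=\lfloor\gamma k/4\rfloor$.

**Very small error.** Let $k=\Omega(n/\log^cn)$ and $2^{-n^{1/5}}\le\epsilon\le1/2$, and define $G$ as in Section 5. Now $t$ and $\log(1/\eta)$ are $O(n^{1/5})$, so the left side of (3) is $O(n^{19/20})$, which is less than $\Delta$.

Thus $G$ is still a strong $(k,\epsilon)$-extractor, with seed length $O(\log(n/\epsilon))$, output length $\lfloor\sqrt n\rfloor$ and locality $O(\log^{c+1}n\,\log(n/\epsilon))$. This contains [CL, Theorem 1.6].

**Low entropy.** Let $k\ge\log^2n$ and $2^{-\sqrt k}\le\epsilon\le1/2$. Take

$$B=t=1,\qquad m=\lceil(1-\gamma)k\rceil,\qquad\eta=\epsilon/k,\qquad\theta=\eta^2,\qquad q=\lceil10r/\gamma\rceil.$$

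Then $w\ge2$, and the left side of (3) is at most $\gamma k/5+O(\sqrt k)\le\Delta$.

We obtain a strong $(k,\epsilon)$-extractor with output length $\lceil(1-\gamma)k\rceil$, locality $O((n/k)\log n\,\log(k/\epsilon))$ and seed length $rq=O(\log^2(n/\epsilon))$. This contains [CL, Theorem 1.9], where the seed length is $O(k)$.

## References

[AGHP] N. Alon, O. Goldreich, J. Håstad and R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Structures & Algorithms* 3 (1992).

[AKS] M. Ajtai, J. Komlós and E. Szemerédi. Deterministic simulation in LOGSPACE. *STOC* 1987.

[CL] K. Cheng and X. Li. Randomness extraction in AC⁰ and with small locality. *RANDOM* 2018; arXiv:1602.01530. Theorem numbers refer to the arXiv version.

[CW24] K. Cheng and R. Wu. Randomness extractors in AC⁰ and NC¹: optimal up to constant factors. *RANDOM* 2024; ECCC TR24-040.

[CW26] K. Cheng and R. Wu. Matrix samplers and quantum-proof extractors: their correspondence and almost-optimal constructions. arXiv:2610.37122.

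[DPVR] A. De, C. Portmann, T. Vidick and R. Renner. Trevisan's extractor in the presence of quantum side information. *SIAM J. Comput.* 41 (2012); arXiv:0912.5514.

[GG] O. Gabber and Z. Galil. Explicit constructions of linear-sized superconcentrators. *J. Comput. Syst. Sci.* 22 (1981).

[GRS] A. Gabizon, R. Raz and R. Shaltiel. Deterministic extractors for bit-fixing sources by obtaining an independent seed. *FOCS* 2004.

[GVW] O. Goldreich, E. Viola and A. Wigderson. On randomness extraction in AC⁰. *CCC* 2015.

[HLW] S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.* 43 (2006).

[NN] J. Naor and M. Naor. Small-bias probability spaces: efficient constructions and applications. *SIAM J. Comput.* 22 (1993).

[NW] N. Nisan and A. Wigderson. Hardness vs randomness. *J. Comput. Syst. Sci.* 49 (1994).

[NZ] N. Nisan and D. Zuckerman. Randomness is linear in space. *J. Comput. Syst. Sci.* 52 (1996).

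[PWY] P. Papakonstantinou, D. Woodruff and G. Yang. True randomness from big data. *Scientific Reports* 6 (2016).

[RRV] R. Raz, O. Reingold and S. Vadhan. Extracting all the randomness and reducing the error in Trevisan's extractors. *J. Comput. Syst. Sci.* 65 (2002).

[Tre] L. Trevisan. Extractors and pseudorandom generators. *J. ACM* 48 (2001).
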